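# Three disks in a row: The high-frequency law for the splitting of the resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the symmetry splitting of the scattering resonances of three equally spaced collinear disks with equal outer radii. Wirzba and Rosenqvist attributed this splitting to creeping and approximated it, for the leading resonances, by two short periodic orbits. We prove an asymptotic formula with explicit exponent, phase and prefactor, and with relative error $O(k^{-2/3})$. It holds for all nontouching geometries and every string of resonances. The splitting is carried by a heteroclinic creeping ray, which leaves one bouncing orbit along its unstable manifold and approaches the other along its stable manifold. Its creeping angle lies strictly between those of the two short orbits. The two-orbit approximation therefore overestimates the high-frequency splitting by a stretched-exponential factor.

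## 1 Introduction

For a symmetric double well, both the exponent and the prefactor of the level splitting are known. Herring's formula [1] expresses the splitting as an overlap of two localized states, and exponential decay estimates make this rigorous [2].

Wirzba and Rosenqvist [3] proposed a scattering counterpart: three disks in a row. Each gap holds an unstable bouncing orbit, and the gaps communicate through waves that creep around the middle disk. Using the diffractive periodic orbit theory of Ref. [4], which rests on the work of Franz and Keller [5,6], they kept two creeping orbits. They found qualitative agreement with numerically computed resonances, without an error estimate.

The rigorous results known to us do not reach this effect. For two convex obstacles, the resonances near the real axis were located by Ikawa [7], Gérard [8] and Iantchenko [9], up to errors $O(k^{-N})$ for any $N$. The splitting is smaller than all such errors. The theory for more obstacles, see e.g. Refs. [10,11], assumes the no-eclipse condition, which collinear disks violate. The scale $\exp(-ck^{1/3})$ itself is familiar from diffraction by analytic obstacles [12,13].

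Here we derive the splitting from the exact multiple-scattering equations. The proof adapts Herring's formula and the idea of an Agmon distance [2] to creeping rays. We note that Creagh and Whelan [14] found, semiclassically, that stable and unstable manifolds organize barrier tunneling in chaotic double wells.

Section 2 introduces the classical quantities and Sec. 3 states the results. Section 4 contains our conclusions. All proofs are in the Appendix.

## 2 Collinear three-disk system

The middle disk has radius $b$ and is centered at the origin. The outer disks have radius $a$ and centers $(\pm R,0)$. The gap is $L=R-a-b>0$, and all disks carry Dirichlet conditions.

A resonance is a wave number $k$ at which the Helmholtz equation has a nonzero outgoing solution. It has *class* $\sigma=\pm1$ if the solution has parity $\sigma$ in $x$. We use $\sigma=0$ for the two-disk system obtained by removing the right disk.

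The expanding multiplier $\Lambda>1$ of a bouncing orbit satisfies $\Lambda+\Lambda^{-1}=2+4RL/(ab)$. It factorizes as $\Lambda=\lambda_a\lambda_b$, where

$$
\lambda_a=\frac{b\Lambda+a}{2R-a-b},\qquad \lambda_b=\frac{a\Lambda+b}{2R-a-b},\qquad a(\lambda_a-\lambda_a^{-1})=b(\lambda_b-\lambda_b^{-1}). \tag{1}
$$

In particular both factors exceed 1. The two-disk resonances approach the lattice [7,8]

$$
k_{n,m}=\frac{\pi n}{L}-\frac{i}{2L}\Big(m+\frac12\Big)\ln\Lambda,\qquad m=0,1,2,\dots \tag{2}
$$

A flight toward a disk is described by its elevation angle $\theta\in(-\pi/2,\pi/2)$, positive for upward motion, and its impact parameter $p$, positive above the center of that disk. For $r\in\{a,b\}$, let $\bar r$ be the other label. Reflection at disk $r$, followed by the flight back to disk $\bar r$, maps $(\theta,p)$ to $(\theta',p')$ with

$$
p=r\sin\frac{\theta+\theta'}2,\qquad p'=R\sin\theta'-p. \tag{3}
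$$

**Lemma 1.** *The unstable manifold of the bouncing orbit under (3) consists of two graphs $W_r=\{p=p_r(\theta)\}$ of flights toward disk $r$. The functions $p_r$ are odd and analytic on $(-\pi/2,\pi/2)$. So are the maps $h_r:\theta'\mapsto\theta$ that undo the reflection at disk $r$, and*

$$
h_r'(0)=1/\lambda_r,\qquad 0<h_r'<(1+2L/r)^{-1}.
$$

*There is exactly one angle $\alpha$ with $p_b(\alpha)=b$. It satisfies $p_b'(\alpha)>0$ and*

$$
\alpha_1:=\arcsin\frac bR\;<\;\alpha\;<\;\alpha_2:=\arcsin\frac b{R-a}. \tag{4}
$$

Thus one ray of the upper unstable branch grazes the middle disk. After creeping through the angle $2\alpha$, it leaves on the stable manifold of the other bouncing orbit. This is the heteroclinic creeping ray. The two orbits of Ref. [3] have creeping angles $2\alpha_1$ and $2\alpha_2$.

With $h=h_b\circ h_a$, we also define

$$
\xi=\lim_{j\to\infty}\Lambda^jh^{\circ j},\qquad \varphi_r(\theta)=-\int_0^\theta p_r,\qquad \ell=2b+2\varphi_b(\alpha),\qquad D=\frac b2(\lambda_b^2-1). \tag{5}
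$$

Here $\xi$ is the Koenigs coordinate of the contraction $h$. It is odd and analytic, with $\xi\circ h=\xi/\Lambda$, $\xi'>0$ and $\xi'(0)=1$.

Finally, let $-t_1>-t_2>\dots$ be the zeros of the Airy function. Let $\nu_j(z)$ be the corresponding zeros of $H^{(1)}_\nu(z)$ as a function of the order [15]. Then

$$
\nu_j(z)=z+e^{i\pi/3}t_j(z/2)^{1/3}+O(z^{-1/3}).
$$

Creeping on disk $r$ is therefore damped at the rate $\mu_rk^{1/3}$ per radian, where

$$
\mu_r=\tfrac{\sqrt3}{2}\,t_1\,(r/2)^{1/3}. \tag{6}
$$

## 3 Calculation and results

We reduce the scattering problem to one equation on the circle, in which the ghost orbit between the outer disks has canceled. We then show that a resonant state decays in phase space at least as fast as creeping rays predict. A geometric inequality identifies the heteroclinic ray as the least damped connection between the gaps. The remaining overlap is evaluated at the pole $\nu_1$.

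**Theorem.** *Let $a,b>0$ and $R>a+b$.*

*(i) Fix $m\ge0$ and $\sigma\in\{-1,0,1\}$. For large $n$, a disk of fixed small radius about $k_{n,m}$ contains exactly one resonance $k^\sigma_{n,m}$ of class $\sigma$, and $k^\sigma_{n,m}=k_{n,m}+O(1/n)$. Its wave function is unique up to a factor and has parity $(-1)^m$ in $y$. In any fixed horizontal strip there are no other resonances with large real part.*

*(ii) Put $k=k_{n,m}$ and $\nu=\nu_1(kb)$. For $\sigma=\pm1$ and $n\to\infty$,*

$$
k^\sigma_{n,m}-k^0_{n,m}=\sigma\,C_0\,k^{-1/6}\,\frac{\big(-ikD\,\xi(\alpha)^2\big)^m}{m!}\,
\exp\Big\{ik\ell+2i\alpha\nu+\frac{i(\nu-kb)^2}{k\,p_b'(\alpha)}\Big\}\big(1+O(n^{-2/3})\big), \tag{7}
$$

*where*

$$
C_0=\frac{e^{-5\pi i/12}}{L}\sqrt{\frac D{2\pi}}\;\frac{(b/2)^{1/3}\,\xi'(\alpha)}{p_b'(\alpha)\,\mathrm{Ai}'(-t_1)^2}. \tag{8}
$$

In the notation of Ref. [3], even $m$ gives the $A_1,B_2$ doublets and odd $m$ gives the $B_1,A_2$ doublets. Since $C_0\ne0$, every doublet with large $n$ does split. With $\kappa=\pi n/L$,

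$$
|k^+_{n,m}-k^-_{n,m}|\asymp\kappa^{m-1/6}\exp(-2\alpha\mu_b\kappa^{1/3}). \tag{9}
$$

Reference [3] treats $m=0,1$ through the equation $1-t_{\rm G}-t_{\rm C1}-t_{\rm C2}=0$, which contains the weights of the bouncing orbit and of the two creeping orbits. The creeping terms shift its roots by $(i/2L)(t_{\rm C1}+t_{\rm C2})(1+o(1))$. This has modulus of order $\kappa^{-1/6}\exp(-2\alpha_1\mu_b\kappa^{1/3})$. Comparison with (4) and (9) gives the following.

**Corollary.** *For every geometry and $m=0,1$, the ratio of the true splitting to the two-orbit prediction is of order*

$$
\kappa^m\exp\big(-2(\alpha-\alpha_1)\mu_b\kappa^{1/3}\big),
$$

*and tends to zero.*

This does not conflict with the qualitative agreement found in Ref. [3] at moderate wave numbers. Indeed, the two formulas provide a check on each other for widely separated disks. As $R\to\infty$, one has $p_b'(\alpha)\sim R$, $\xi'(\alpha)\to1$, $D\sim2R^2/b$ and $\Lambda\sim4R^2/(ab)$. Hence

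$$
C_0\Lambda^{-1/2}\sim\frac{e^{-5\pi i/12}}{2L}\,\frac{\sqrt a}{R}\,\frac{(b/2)^{1/3}}{\sqrt\pi\,\mathrm{Ai}'(-t_1)^2}.
$$

This is the limiting prefactor of $(i/2L)(t_{\rm C1}+t_{\rm C2})$ for the $A_1$ resonances. The factor $\Lambda^{-1/2}=e^{-2ik_{n,0}L}$ removes one period from the phase.

## 4 Conclusions

Creeping does cause the symmetry splitting of the collinear three-disk system, as proposed in Ref. [3]. At high frequency, however, the relevant ray makes infinitely many bounces before and after it creeps. Heuristically, an additional bounce costs nothing at a resonance, where $t_{\rm G}\approx1$, so short orbits are not favored.

Equation (7) also covers the subleading strings. They share one damping exponent, and each successive string gains a power of $k$.

Our estimates are for fixed $m$ and fixed geometry. They do not say at which wave number (7) becomes numerically accurate.

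## Appendix

Throughout, $\kappa\to\infty$ is real, $|k-\kappa|\le C$, and $\tau=\kappa^{1/3}$. A quantity is *tempered* if it is $O(e^{c\tau})$ for every $c>0$. It is *negligible* if it is $O(e^{-c\tau})$ for every $c>0$. Elsewhere $c$ denotes some positive constant.

All cutoffs are of Gevrey class 2, and we use nonstationary phase in the following form. Let $w,\phi$ be bounded and holomorphic near the path of integration, with $\operatorname{Im}\phi\ge0$ and $|\phi'|+\operatorname{Im}\phi\ge c$ on it. Then $\int\chi we^{i\kappa\phi}=O(e^{-c\sqrt\kappa})$, by about $c\sqrt\kappa$ integrations by parts. Such an integral is negligible.

We extend $\arccos$ by the constant $0$ to the right of $[-1,1]$ and by $\pi$ to the left.

### A.1 One disk

Set

$$
S_r(\nu)=-\frac{H^{(2)}_\nu(kr)}{H^{(1)}_\nu(kr)},\qquad N_r(l)=\sup_{t\ge0}e^{|l|t-\kappa r\sinh t}.
$$

**Lemma 2.** *(a) In a strip $|\operatorname{Im}\nu|\le M\tau$, with $M$ fixed, the only poles of $S_r$ are simple poles at $\pm\nu_j(kr)$, and*

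$$
\operatorname*{Res}_{\nu_1}S_r=\frac{e^{-i\pi/6}(kr/2)^{1/3}}{2\pi\,\mathrm{Ai}'(-t_1)^2}\big(1+O(\kappa^{-2/3})\big). \tag{A1}
$$

*In that strip, at distance at least $c\tau$ from the poles,*

$$
|S_r(\nu)|\le\exp\Big(-2\operatorname{Im}\nu\,\arccos\frac{\operatorname{Re}\nu}{\kappa r}+o(\tau)\Big). \tag{A2}
$$

*(b) For fixed $r'>r$ and integer $l$, $|S_r(l)-1|\le e^{o(\tau)}N_{r'}(l)^{-2}$.*

*(c) For $|\omega|\le\omega_0<\pi$,*

$$
\frac1{2\pi}\sum_l(-1)^l(S_r(l)-1)e^{il\omega}=-\sqrt{\frac{ikr\cos(\omega/2)}{4\pi}}\,e^{-2ikr\cos(\omega/2)}A_r(\omega)+O(e^{-c\tau}). \tag{A3}
$$

*Here $A_r$ is even, and $A_r=1+O(1/\kappa)$ is holomorphic in a fixed neighborhood of $[-\omega_0,\omega_0]$.*

*Proof.* Put $z=kr$. The function $e^{-i\pi\nu}S_r(\nu)$ is even. We use the classical expansions for complex order [16,17]. For $\nu/z$ in a complex neighborhood of a compact part of $(-1,1)$, Debye's expansion gives

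$$
e^{-i\pi\nu}S_r(\nu)=-i\,e^{-2i[\sqrt{z^2-\nu^2}+\nu\arcsin(\nu/z)]}\big(1+O(1/\kappa)\big). \tag{A4}
$$

For $\operatorname{Re}\nu\ge(1+\delta)\kappa r$ in the strip, it gives

$$
|S_r(\nu)-1|\le C\big|e^{-2[\nu\operatorname{arccosh}(\nu/z)-\sqrt{\nu^2-z^2}]}\big|.
$$

For $\nu/z$ near 1, Olver's expansion writes $H_\nu^{(1,2)}(z)$ as a common nonzero factor times

$$
e^{\mp i\pi/3}\big[\mathrm{Ai}(e^{\pm2\pi i/3}x)(1+O(\kappa^{-2}))+O(\kappa^{-4/3})\mathrm{Ai}'(e^{\pm2\pi i/3}x)\big].
$$

Here $x=\nu^{2/3}\zeta(z/\nu)$, and $\zeta(s)=2^{1/3}(1-s)+\dots$ is real analytic. This gives the poles, and the Airy Wronskian gives (A1).

In the part of the strip where $|\operatorname{Re}\nu/\kappa r-1|\le\delta$, we have $\operatorname{Im}x=O(1)$ and $|x|\le C\delta\tau^2$. Hence $|S_r|\le Ce^{C\sqrt\delta\,\tau}$ there, away from the poles. As $\delta$ is arbitrary, the three regimes give (A2). Part (b) follows from (A2) and the second Debye bound.

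For (c), insert the factor $e^{-\varepsilon l^2}$, with $\varepsilon=e^{-c'\tau}$ and $c'$ small. This changes the sum by $O(e^{-c\tau})$. The term $-1$ then contributes negligibly. Poisson summation turns the rest into

$$
\frac1{2\pi}\sum_j\int e^{-i\pi\nu}S_r(\nu)\,e^{i\nu(\omega+2\pi j)-\varepsilon\nu^2}\,d\nu .
$$

For $j\ne0$, move the path to $\operatorname{Im}\nu=\operatorname{sgn}(j)\mu_r\tau/2$. By (A2), these terms sum to $O(e^{-c\tau})$ if $c'$ is small enough.

For $j=0$, (A4) has a nondegenerate saddle at $\nu=z\sin(\omega/2)$. Cross it on a steepest-descent segment of fixed small length in the Morse coordinate of $\nu/z$. Join the ends vertically to the line $\operatorname{Im}\nu=\mu_r\tau/2$ on the left and to $\operatorname{Im}\nu=-\mu_r\tau/2$ on the right. By (A2) and (A4), everything outside the segment contributes $O(e^{-c\tau})$.

On the segment we may remove $e^{-\varepsilon\nu^2}$. The resulting integral is holomorphic in $\omega$, and Laplace's method gives (A3). ∎

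### A.2 Reduction to the circle

We use the standard multiple-scattering equations [3,18] in Twersky's plane-wave form [19]. An outgoing wave $\sum F_li^lH_l^{(1)}(k\varrho)e^{il\phi}$ is represented by $F(\theta)=\sum F_le^{il\theta}$.

About a point at distance $d$ to its right, this wave equals $2\sum(P_dF)_li^lJ_l(k\varrho)e^{il\phi}$, where

$$
(P_dF)_l=\frac1{2\pi}\int_\Gamma e^{ikd\cos\theta-il\theta}F(\theta)\,d\theta .
$$

The Sommerfeld contour $\Gamma$ runs from $-\pi/2+i\infty$ to $\pi/2-i\infty$. A disk of radius $r$ at that point emits $(S_r-1)P_dF$, where $S_r$ acts as a Fourier multiplier.

Let $\mathsf JF(\theta)=F(\pi-\theta)$. It commutes with $S_r$. If the left disk emits $F$, the right disk emits $\sigma\mathsf JF$. Eliminating the wave from the middle disk gives, for all three values of $\sigma$,

$$
F=TY_\sigma F,\qquad T=(S_a-1)\mathsf J,\qquad Y_\sigma=P_R(S_b-1)(\mathsf J+\sigma)P_R+\sigma P_{2R}. \tag{A5}
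$$

Choose $a<a'<a''$, $b<b'<b''$ and $\theta_0<\pi/2$ with $a''+b''<R\sin\theta_0$. Let $X_r^\pm$ be the space with squared norm $\sum|F_l|^2N_{r'}(l)^{\pm2}$.

Resonant states correspond one-to-one to solutions $F\in X_a^+$ of (A5). In one direction, Green's formula represents the state by single-layer potentials on the circles, whose coefficients lie in $X_r^+$. In the other, a solution of (A5) produces incident fields regular on each closed disk, so the scattered series converge up to the boundaries.

By Lemma 2(b), $S_r-1:X_r^-\to X_r^+$ has tempered norm. Let $\chi$ be an even cutoff supported in $(-\pi/2,\pi/2)$ and equal to 1 on $[-\theta_0,\theta_0]$. Let $P$ be multiplication by $\chi e^{ikR\cos\theta}$.

We claim that $P_R-P:X_r^+\to X_{\bar r}^-$ is negligible. Take $\Gamma$ symmetric, real near $\operatorname{supp}\chi$, and with its right end in $\theta_0\le\operatorname{Re}\theta\le\pi/2$, $\operatorname{Im}\theta\le0$. The matrix elements of the difference are

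$$
\frac1{2\pi}\int_\Gamma(1-\chi)e^{ikR\cos\theta+i(l'-l)\theta}\,d\theta .
$$

With $t=|\operatorname{Im}\theta|$, the integrand is at most $\exp[(|l|+|l'|)t-\kappa R\sin\theta_0\sinh t+C\cosh t]$. The integral is therefore $O(N_{a''}(l)N_{b''}(l'))$.

If $|l|\le\kappa a''$ and $|l'|\le\kappa b''$, the phase is nonstationary and the integral is negligible. For the other indices we use $N_{r''}(l)/N_{r'}(l)\le e^{-c|l|}$ when $|l|\ge\kappa r''$. This proves the claim in Hilbert–Schmidt norm. The same argument applies to $P_{2R}-P^2:X_a^+\to X_a^-$.

Since $P\mathsf JP=0$, we obtain

$$
Y_\sigma=PB_\sigma P+E_\sigma,\qquad B_\sigma=S_b(\mathsf J+\sigma),
$$

with $E_\sigma$ negligible. The direct term $\sigma P_{2R}$ has canceled the $-1$ in $S_b-1$. This is the ghost cancellation of Ref. [20].

Put $u=PF$. Then (A5) is exactly equivalent to the equation

$$
u=M_\sigma u,\qquad M_\sigma=P(1-TE_\sigma)^{-1}TPB_\sigma
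$$

on $L^2$ of the circle. The operator $M_\sigma$ is compact, is holomorphic in $k$, and commutes with $\theta\mapsto-\theta$. Up to a negligible operator from $L^2$ to $L^\infty$,

$$
M_\sigma=QB_\sigma,\qquad Q=PS_a\mathsf JP. \tag{A6}
$$

Both $Q$ and $B_\sigma$ are symmetric for the bilinear form $\langle u,v\rangle=\int uv\,d\theta$.

### A.3 Rays

*Proof of Lemma 1.* Linearizing (3) shows that the fixed point is hyperbolic, and that its unstable direction has $d\theta'/d\theta=\lambda_r$. The unstable manifold theorem gives odd analytic graphs near $\theta=0$. We extend them by iterating (3).

Suppose $0<h_r'<1$, and put $\bar\theta=(\theta+\theta')/2$. Then

$$
p_{\bar r}'(\theta')=R\cos\theta'-\tfrac r2(1+h_r')\cos\bar\theta>R\cos\theta'-r\cos\bar\theta .
$$

If the flight meets disk $\bar r$, its length is $R\cos\theta'-r\cos\bar\theta-(\bar r^2-p_{\bar r}^2)^{1/2}$, which is at least $L$. By induction, wherever $|p_r|\le r$ we have $p_r'>L+(r^2-p_r^2)^{1/2}$. Wherever $|p_r|<r$, it follows that

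$$
\frac{d\theta'}{d\theta}=\frac{2p_r'}{\sqrt{r^2-p_r^2}}-1>1+\frac{2L}r. \tag{A7}
$$

Let $(-T_r,T_r)$, with $T_r\le\pi/2$, be the limiting domains. If $p_r$ reaches $r$, the reflected angle passes $\pi/2$, so $T_{\bar r}=\pi/2$. Otherwise $T_{\bar r}\ge\min(\pi/2,(1+2L/r)T_r)$. Hence $T_a=T_b=\pi/2$.

Since $p_b\ge R\sin\theta-a$, the function $p_b$ reaches $b$. It can cross that level only upward, so $\alpha$ is unique. Finally,

$$
b=R\sin\alpha-a\sin\frac{\alpha+h_a(\alpha)}2,\qquad 0<h_a(\alpha)<\alpha .
$$

This gives (4), and also $\alpha<\theta_0$. ∎

We now assign costs to rays. For phase points $\rho=(\theta,p)$ and $\rho'=(\theta',p)$, with angles taken modulo $2\pi$, define

$$
c_r(\rho,\rho')=\begin{cases}0,&\theta'=\theta+2\arccos(p/r),\\ \mu_rd,&p=\pm r,\quad\theta'=\theta\mp d,\quad0\le d<2\pi.\end{cases} \tag{A8}
$$

All other transitions have infinite cost. The first line describes specular reflection, or a miss if $|p|>r$. The second describes a creeping arc of angle $d$.

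A *ray* is a path of flights and such encounters, alternately with an outer disk and with the middle disk. An outer disk sends the ray back. At the middle disk, the ray either turns back or *passes* to the other gap. These alternatives are the two terms of $B_\sigma$. The cost of a ray is the sum of its transition costs.

**Lemma 3.** *(a) A ray with infinite past and finite cost converges to a bouncing orbit in the past. It follows $W_a$ and $W_b$ until its first arc or passage.*

*(b) Suppose such a ray has cost zero. If it approaches the middle disk with $|\theta|<(1+2L/a)\alpha$, or an outer disk with $|\theta|<\alpha$, then it has made no passage. It therefore lies on $W_b$ or $W_a$, respectively.*

*(c) A doubly infinite ray of cost zero is a bouncing orbit. A doubly infinite ray with a passage costs at least $2\alpha\mu_b$. Equality requires that passage to be the arc from $\pm(\alpha,b)$ to $\pm(-\alpha,b)$.*

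*Proof.* Let $t$ be arc length, and let $\Theta(t)$ be the creeping angle accumulated before $t$. Put $\epsilon=\arcsin(d|y|/dt)$.

All centers lie on the axis, so a nontangential reflection with $y\ne0$ strictly increases $\epsilon$. So does a crossing of the axis. Along an arc, $\epsilon$ decreases at most as fast as $\Theta$ increases. Thus

$$
\epsilon+\Theta\ \text{ is nondecreasing.} \tag{A9}
$$

It follows that $\epsilon$ has a limit as $t\to-\infty$. The limit is zero because $y$ is bounded. In particular $\epsilon+\Theta\ge0$.

An outer arc entered at $p=a$ with elevation $\theta$, and left with elevation $\theta'$, has angle

$$
d=\pi+\theta+\theta'. \tag{A10}
$$

The case $p=-a$ is its mirror image. As the elevations tend to zero and the cost is finite, there are no outer arcs in the remote past. Equation (3) then gives $p\to0$ at both disks, which excludes passages and middle arcs there. This proves (a).

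Call a passage or an arc on the middle disk an *event*. For $p>0$, define its angle by $\vartheta=\theta+\arccos(p/b)$, and use the mirror image for $p<0$. This is the inclination of the tangent at the contact point, or of the ray itself if it misses the disk. We need three facts.

1. At contact or closest approach, $\epsilon\le\vartheta$ just before and $\epsilon\ge\vartheta$ just after. By (A9), between the starts of events with angles $\vartheta_1$ and $\vartheta_2$, the ray creeps through at least $\vartheta_1-\vartheta_2$. The inequality is strict if an outer reflection intervenes.
2. An event entered from $W_b$ has $\vartheta\ge\alpha$, with equality only at $\pm(\alpha,b)$. Indeed, $\vartheta$ decreases strictly for $0<\theta<\alpha$ by (A7), and it equals $\theta$ afterward.
3. Every event has $\vartheta\ge\alpha_0:=\arcsin((b-a)/R)$. The ray comes from a point of an outer disk on or beyond the tangent line, which forces $a+R\sin\vartheta\ge b$.

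For (b), after its first passage a zero-cost ray has $\epsilon\ge\alpha$. It meets the next outer disk at height $|y|\ge L\tan\alpha$. There $\epsilon$ increases by $2\arcsin(|y|/a)\ge2L\alpha/a$. Since $\epsilon$ never decreases, (b) follows.

On a doubly infinite ray of cost zero, $\epsilon$ is monotone and tends to zero at both ends. This gives the first claim in (c).

For the second claim, we may assume the cost is finite. Each flight adjacent to an outer arc extends to the middle disk or to the other outer disk. Hence $\theta,\theta'\ge-\max(\alpha_0,0)$ in (A10). If $a\ge b$, one outer arc already costs at least $\pi\mu_b>2\alpha\mu_b$. So outer arcs need to be considered only for $a<b$.

Cut the ray at the passage and reverse time on the second half. The halves end at events with angles $\vartheta_\pm$, and (A8) shows that the passage costs $\mu_b(\vartheta_++\vartheta_-)$. It suffices to prove that a half ending at angle $\vartheta$ satisfies

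$$
\text{cost}\ \ge\ \mu_b(\alpha-\vartheta), \tag{A11}
$$

with equality only if it ends at $\pm(\alpha,b)$. If the half has no outer arc, this follows from (a) and facts 1 and 2.

Now suppose it has an outer arc, with $a<b$. Before the first such arc, $\Theta\ge-\theta$. As $\mu_b>\mu_a$, the cost up to the end of that arc is at least $\mu_a(\pi+\theta')\ge\mu_a(\pi-\alpha_0)$. After the last outer arc, facts 1 and 3 give a further cost of at least $\mu_b(\alpha_0-\vartheta)$. Thus (A11) holds strictly provided

$$
\frac{x}{\pi-\alpha_0}<s^{1/3},\qquad x=\alpha-\alpha_0,\quad s=\frac ab.
$$

By (4) and $R>a+b$,

$$
\cos x\ge\frac{\sin\alpha_0}{\sin\alpha}>(1-s)\Big(1-\frac aR\Big)>\frac{1-s}{1+s}.
$$

So $x\le2\tan(x/2)<2\sqrt s$. Also $x<\pi/2$ and $\pi-\alpha_0>\pi/2+x$. Therefore

$$
\frac x{\pi-\alpha_0}<\min\Big(\frac12,\frac{4\sqrt s}\pi\Big)\le s^{1/3},
$$

where the first bound serves for $s\ge1/8$ and the second for $s\le1/8$. ∎

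### A.4 Decay in phase space

We argue along arbitrary sequences $\kappa\to\infty$. All functions below have tempered norm, and their Fourier coefficients with $|l|>C\kappa$ have negligible absolute sum.

For $\rho=(\theta,p)$, let $g_\rho$ be the coherent state with Fourier coefficients $e^{-il\theta-(l+\kappa p)^2/2\kappa}$. Using the $L^2$ inner product, define the decay rate

$$
I_u(\rho)=\lim_{\delta\to0}\ \liminf_{\kappa\to\infty}\ \inf_{|\rho'-\rho|<\delta}\big(-\tau^{-1}\ln|(u,g_{\rho'})|\big).
$$

It is nonnegative, lower semicontinuous, and infinite outside a compact set.

The integral $\int|g_\rho\rangle\langle g_\rho|\,d\rho$ is a constant times $\kappa^{-1/2}$ times the identity. By a finite covering, with $\bar\rho=(\theta,-p)$,

$$
\|u\|\le e^{-\tau\min I_u+o(\tau)},\qquad|\langle u,v\rangle|\le e^{-\tau\min_\rho[I_u(\bar\rho)+I_v(\rho)]+o(\tau)}. \tag{A12}
$$

Similarly, if $I_u>0$ at all phase points over a compact interval, then $u=O(e^{-c\tau})$ on that interval.

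Let $\varphi$ be real analytic and $w$ bounded holomorphic. By nonstationary phase, a function $\chi we^{ik\varphi}$ has infinite rate off $\{p=-\varphi'(\theta),\ \theta\in\operatorname{supp}\chi\}$.

**Lemma 4.** *For $X=P,\mathsf J,S_r$,*

$$
I_{Xu}(\rho')\ge\min_\rho\,[I_u(\rho)+c_X(\rho,\rho')].
$$

*For $S_r$, the cost is (A8). For $P$, it is zero on $(\theta,p)\mapsto(\theta,p+R\sin\theta)$ with $\theta\in\operatorname{supp}\chi$. For $\mathsf J$, it is zero on $(\theta,p)\mapsto(\pi-\theta,-p)$. These last two costs are infinite elsewhere.*

*Proof.* By the resolution of the identity, it suffices to bound $(Xg_\rho,g_{\rho'})$ locally uniformly at the stated rates. For $\mathsf J$ this is a Gaussian overlap, and for $P$ it is nonstationary phase.

For $S_r$, Poisson summation gives a constant times

$$
e^{-\kappa(p-p')^2/4}\sum_j\int S_r(\nu)\,e^{-(\nu+\kappa(p+p')/2)^2/\kappa}\,e^{i\nu(\theta'-\theta+2\pi j)}\,d\nu .
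$$

We may assume $p'$ is close to $p$. On $|\operatorname{Im}\nu|\le M\tau$, the Gaussian is bounded, and it is negligible away from $\operatorname{Re}\nu/\kappa=-p$.

Shift the path near that point to $\operatorname{Im}\nu=q\tau$. By (A2), the $j$th term then has decay rate at least $qd_j$, where

$$
d_j=\theta'-\theta+2\arccos(-p/r)+2\pi j .
$$

The real number $q$ is arbitrary, except that the poles require $q<\mu_r$ if $p=-r$ and $q>-\mu_r$ if $p=r$. Optimizing over $q$ gives (A8). The terms with large $|j|$ are summed by shifting the whole path to $\operatorname{Im}\nu=\operatorname{sgn}(j)\mu_r\tau/2$. ∎

Put $w_m=\xi^m\sqrt{\xi'}$ and $f=\chi e^{ik\varphi_b}w_m$. Consider tempered solutions of

$$
u=M_\sigma u+\gamma f,\qquad v=PB_\sigma u,\qquad\gamma\in\mathbb C. \tag{A13}
$$

By (A6) and Lemma 4, a point with finite $I_u$ either lies on $W_b$ or has a predecessor whose rate is smaller by at least the transition cost. Points of $W_b$ have an infinite past of cost zero. Iteration therefore gives the following property, for $u$ and likewise for $v$.

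**(R)** *Every point of finite rate ends a ray with infinite past whose cost is at most that rate.*

A ray ending at $\bar\rho'$, rotated by $\pi$ and reversed in time, supplies an infinite future for a ray leaving the middle disk at $\rho'$. Hence (A12) bounds overlaps by the costs of doubly infinite rays.

### A.5 Location of the resonances

Fix $\Sigma=[-\beta,\beta]$ with $\alpha<\beta<\min(\theta_0,(1+2L/a)\alpha)$. By Lemma 1, there are thin complex neighborhoods $\Omega\Subset\Omega'$ of $\Sigma$ with $h_r(\Omega')\Subset\Omega$. Let $\|\cdot\|_\Omega$ be the supremum norm on holomorphic functions.

The operator $\mathcal Lw=\sqrt{h'}\,w\circ h$ is compact in this norm, and $\mathcal Lw_j=\Lambda^{-j-1/2}w_j$. On functions vanishing to order $j$ at $0$, its spectral radius is at most $\Lambda^{-j-1/2}$. So these are all its nonzero eigenvalues, and they are algebraically simple.

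**Lemma 5.** *There are operators $\mathcal K=e^{2ikL}\mathcal L+O(1/\kappa)$ with the following property. For any sequence of solutions of (A13) with $\|u\|+|\gamma|=1$, there are holomorphic functions $w$ such that*

$$
u=e^{ik\varphi_b}w+O(e^{-c\tau})\ \text{ on }\Sigma,\qquad\|w-\mathcal Kw-\gamma w_m\|_\Omega=O(e^{-c\tau}),
$$

*and $\|w\|_\Omega+|\gamma|\ge e^{-o(\tau)}$. If $u$ has parity $(-1)^m$, so does $w$.*

*Proof.* We first construct $\mathcal K$. On functions supported in $\operatorname{supp}\chi$, the operator $PS_r\mathsf J$ is $P$ times the integral operator with kernel (A3) at $\omega=\theta+\theta'$. After the factors $e^{ik\varphi_r}$ and $e^{ik\varphi_{\bar r}}$ are removed, its phase is

$$
\Phi_r=R\cos\theta'-2r\cos\frac{\theta+\theta'}2+\varphi_r(\theta)-\varphi_{\bar r}(\theta').
$$

By (3), both first derivatives vanish on $\theta=h_r(\theta')$. There $\Phi_r=R-2r$, and $\partial_\theta^2\Phi_r=-r\cos\bar\theta/(2h_r')$ by (A7).

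The analytic Morse lemma gives a substitution $\theta=\hat h_r(\eta,\theta')$ with $\Phi_r=R-2r-\eta^2$ and $\hat h_r(0,\cdot)=h_r$. Inserting an even cutoff $\chi_0(\eta)$, equal to 1 near zero, into the main term of (A3) defines

$$
\mathcal K_rw(\theta')=-e^{ik(R-2r)}\sqrt{\frac{ik}\pi}\int\chi_0(\eta)e^{-ik\eta^2}G_r(\eta,\theta')\,w(\hat h_r(\eta,\theta'))\,d\eta . \tag{A14}
$$

Here $G_r$ is bounded and holomorphic, with $G_r(0,\cdot)=\sqrt{h_r'}+O(1/\kappa)$. Under $(\eta,\theta')\mapsto(-\eta,-\theta')$, the function $G_r$ is even and $\hat h_r$ is odd.

Choose the support of $\chi_0$ so small that $\hat h_r(\eta,\Omega')\Subset\Omega$, $\hat h_r(\eta,\Sigma)\subset\Sigma$ and $\hat h_a(\eta,\Sigma)\Subset(-\alpha,\alpha)$. Set $\mathcal K=\mathcal K_a\mathcal K_b$. Stationary phase and Cauchy's estimates give

$$
\|(\mathcal K-e^{2ikL}\mathcal L)w\|_{\Omega'}\le C\kappa^{-1}\|w\|_\Omega,
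$$

while taking absolute values gives $\|\mathcal Kw\|_\Sigma\le C\kappa\|w\|_\Sigma$.

Next we localize (A13). For $\theta'\in\Sigma$, the part of $PS_a\mathsf Jv(\theta')$ discarded by $\chi_0$ is a pairing of $v$ with an oscillatory function. By (A12), it is $O(e^{-c\tau})$ unless $I_v$ vanishes at a point that reflects to elevation $\theta'$ and has $\theta\ne h_a(\theta')$. Property (R) and Lemma 3(b) exclude this. The bound is uniform in $\theta'$ by compactness.

The same argument applies to $PS_b\mathsf Ju$ on compact parts of $(-\alpha,\alpha)$. There Lemma 3(b) also shows that the passage term $\sigma PS_bu$ is $O(e^{-c\tau})$. Hence, with $\tilde u=e^{-ik\varphi_b}u$, the residual

$$
d_0=\tilde u-\mathcal K\tilde u-\gamma w_m
$$

is $O(e^{-c\tau})$ on $\Sigma$.

We now make the residual small on $\Omega$. We have $u=PF+\gamma f$ with $F$ tempered in $X_a^+$, and $\chi=1$ on $\Sigma$. So $\tilde u$ and $d_0$ extend holomorphically to $\Omega$, with bound $e^{C\kappa}$.

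Put $d_j=\mathcal K^jd_0$. For $j=O(\ln\kappa)$,

$$
\|d_j\|_\Sigma\le C(C\kappa)^je^{-c\tau}\le\delta:=e^{-c\tau/2}.
$$

The two-constants theorem gives a fixed $q\in(0,1)$ such that

$$
\|d_{j+1}\|_\Omega\le\|d_{j+1}\|_\Sigma^{1-q}\|d_{j+1}\|_{\Omega'}^q\le C\delta\,(\|d_j\|_\Omega/\delta)^q .
$$

After $N=O(\ln\kappa)$ steps, $\|d_N\|_\Omega\le C\delta$. The function $w=\tilde u-\sum_{j<N}d_j$ has residual $d_N$. It satisfies both displayed assertions and inherits the parity of $u$.

Finally, suppose $\|w\|_\Omega+|\gamma|=O(e^{-c\tau})$ along a subsequence. Then $I_u(0,0)>0$, and $I_{\gamma f}>0$ everywhere. But $\|u\|\to1$, so $I_u$ vanishes somewhere. Lemma 4 supplies an infinite chain of predecessors on which $I_u=0$. By Lemma 3(a), this chain converges to $(0,0)$, contradicting lower semicontinuity. ∎

*Proof of Theorem (i).* If $k$ stays a fixed distance from the lattice (2), then $1-\mathcal K$ has a uniformly bounded inverse. Lemma 5 with $\gamma=0$ then excludes resonances.

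For $k$ in a fixed small disk about $k_{n,m}$, take $\kappa=\pi n/L$. We use the bordered, or Grushin, problem

$$
u-M_\sigma u=\gamma f,\qquad\int_\Sigma e^{-ik\varphi_b}uw_m=\int_\Sigma w_m^2. \tag{A15}
$$

It is Fredholm of index zero in the unknowns $(u,\gamma)$.

The corresponding problem for $1-e^{2ikL}\mathcal L$ is uniformly invertible, because the eigenvalue $\Lambda^{-m-1/2}$ is simple. Hence so is the problem for $1-\mathcal K$. By Lemma 5, the homogeneous version of (A15) has only the zero solution for large $n$. Thus (A15) has a unique solution $(u_\sigma,\gamma_\sigma)$, holomorphic in $k$.

Apply Lemma 5 to this solution divided by its norm. The lower bound in that lemma shows that the norm is tempered. The other assertions then give

$$
u_\sigma=e^{ik\varphi_b}w^\sigma+O(e^{-c\tau})\ \text{ on }\Sigma,\qquad\|w^\sigma-w_m\|_\Omega=O(1/\kappa), \tag{A16}
$$

$$
\gamma_\sigma(k)=1-e^{2iL(k-k_{n,m})}+O(1/\kappa). \tag{A17}
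$$

The bound (A17) holds along every sequence, and hence uniformly in the disk.

By uniqueness in (A15), resonances are exactly the zeros of $\gamma_\sigma$, and the corresponding kernel is spanned by $u_\sigma$. Rouché's theorem gives one simple zero, at distance $O(1/\kappa)$ from $k_{n,m}$. Uniqueness also shows that $u_\sigma$ has parity $(-1)^m$. ∎

### A.6 The splitting

*Proof of Theorem (ii).* Take $k=k^0_{n,m}$, so that $\gamma_0=0$. Pair the equation for $u_\sigma$ with $B_0u_0$. The symmetry of $Q$ and $B_\sigma$ gives, up to a negligible error, the Herring-type identity

$$
\gamma_\sigma(k)\,\mathcal D=-\sigma\mathcal N,\qquad\mathcal D=\langle u_0,S_b\mathsf Jf\rangle,\qquad\mathcal N=\langle u_0,S_bu_\sigma\rangle. \tag{A18}
$$

By (A17) and Cauchy's estimate,

$$
\gamma_\sigma(k)=2iL\,(k^\sigma_{n,m}-k^0_{n,m})\big(1+O(1/\kappa)\big). \tag{A19}
$$

**The normalization $\mathcal D$.** For $m>0$, this quantity is too small to be read off from (A16). We first determine the Taylor polynomial of $w^0$ more precisely.

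Put $s=\lambda_b/(ikD)$. In (A14), replace $G_r$ by $\lambda_r^{-1/2}$ and $\hat h_r$ by its linear part $\theta'/\lambda_r+2\eta/\sqrt{r\lambda_r}$. Up to a scalar, the result averages $w(\theta'/\lambda_r+Z)$ over a Fresnel–Gaussian variable $Z$. By (1), the variance of $Z$ is

$$
\frac2{ikr\lambda_r}=s(1-\lambda_r^{-2}).
$$

The monic Hermite polynomials $\mathrm{He}_j$ of variance $s$ are therefore eigenfunctions of both averages. The composition $\mathcal O$ of the averages has $\mathcal O\,\mathrm{He}_j=\Lambda^{-j}\mathrm{He}_j$.

Let $q=\sum_{j\le m}q_j\theta^j$ be the Taylor polynomial of $w^0$, and use the norm $|q|=\sum\kappa^{(m-j)/2}|q_j|$. In this norm and in stationary phase, each power of $\theta'$ or $\eta$ counts as $\kappa^{-1/2}$. By the parities of $G_r$, $\hat h_r$ and $w^0$, all terms omitted from the linear model have relative order $1/\kappa$.

The equation $w^0=\mathcal Kw^0+O(e^{-c\tau})$ thus gives

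$$
|q-\Lambda^m\mathcal Oq|\le C\kappa^{-1}(1+|q|),\qquad q_m=1+O(1/\kappa).
$$

The eigenvalue 1 of $\Lambda^m\mathcal O$ is simple, so $|q-\mathrm{He}_m|=O(1/\kappa)$.

By (A12), (R) and the first claim of Lemma 3(c), only a small neighborhood of $\theta=\theta'=0$ contributes to $\mathcal D$, up to $O(e^{-c\tau})$. Insert (A3) and (A16), and use $p_b'(0)=b(\lambda_b+1)/2$. Stationary phase gives

$$
\mathcal D=-\sqrt{\frac{ikb}{4\pi}}\,e^{-2ikb}\iint e^{-\frac{ikb}4(\lambda_b\theta^2-2\theta\theta'+\lambda_b\theta'^2)}\,\mathrm{He}_m(\theta')\,\theta^m\,d\theta\,d\theta'+O(\kappa^{-m-3/2}).
$$

The Fresnel integral is understood by continuation in $k$. Its Gaussian has mass $4\pi/(ikb\sqrt{\lambda_b^2-1})$, variances $s$ and covariance $1/(ikD)$. The mean of $\mathrm{He}_m(\theta')\theta^m$ is therefore $m!\,(ikD)^{-m}$, and

$$
\mathcal D=-\sqrt{2\pi}\,m!\,(ikD)^{-m-1/2}e^{-2ikb}\big(1+O(1/\kappa)\big). \tag{A20}
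$$

**The coupling $\mathcal N$.** Let $\chi_*$ be an even cutoff, equal to 1 near $\pm\alpha$ and supported within a small distance $\delta$ of these points. Put $U_\sigma=\chi_*e^{ik\varphi_b}w^\sigma$, and define $U_0$ in the same way.

Both $U_\sigma$ and $u_\sigma-U_\sigma$ have property (R), and the latter has positive rate at $\pm(\alpha,b)$. Consider a term of $\mathcal N$ that contains such a remainder. By Lemma 4 and (A12), its decay rate is at least the minimum of two rates plus a passage cost. This minimum is attained, and Lemma 3(c) shows that it strictly exceeds $2\alpha\mu_b$. Hence

$$
\mathcal N=\langle U_0,S_bU_\sigma\rangle+O\big(e^{-(2\alpha\mu_b+c)\tau}\big).
$$

Define the entire functions $V_\sigma(\nu)=\int_{\theta>0}U_\sigma e^{i\nu\theta}d\theta$. In $|\operatorname{Im}\nu|\le M\tau$, they are negligible and rapidly decreasing outside $|\operatorname{Re}\nu/\kappa-b|\le C\delta$. Throughout the strip,

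$$
|V_\sigma(\nu)|\le Ce^{-\alpha\operatorname{Im}\nu+\delta|\operatorname{Im}\nu|}.
$$

Pairings of two pieces with the same sign of $\theta$ are thus negligible. The other two pairings are equal by parity. Up to a negligible error, Poisson summation gives

$$
\langle U_0,S_bU_\sigma\rangle=\frac{(-1)^m}\pi\sum_j\int S_b(\nu)V_0(\nu)V_\sigma(\nu)e^{2\pi ij\nu}\,d\nu .
$$

For $j\ne0$, shift the path to $\operatorname{Im}\nu=\operatorname{sgn}(j)(\mu_b-\delta)\tau$. Since $2\pi-2\alpha>2\alpha$, (A2) shows that these terms sum to $O(e^{-(2\alpha\mu_b+c)\tau})$ for small $\delta$.

For $j=0$, shift the path midway between the heights of $\nu_1$ and $\nu_2$. The new integral obeys the same bound. Only the residue remains:

$$
\mathcal N=2i(-1)^m\,V_0(\nu_1)V_\sigma(\nu_1)\operatorname*{Res}_{\nu_1}S_b+O\big(e^{-(2\alpha\mu_b+c)\tau}\big). \tag{A21}
$$

The phase $k\varphi_b(\theta)+\nu_1\theta$ has a nondegenerate saddle where $p_b(\theta)=\nu_1/k$, that is, at $\theta=\alpha+O(\kappa^{-2/3})$. Its value there is

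$$
k\varphi_b(\alpha)+\alpha\nu_1+\frac{(\nu_1-kb)^2}{2kp_b'(\alpha)}+O(1/\kappa).
$$

Deform the path through the saddle within the region where $\chi_*=1$. The rest of the path is negligible by nonstationary phase, since $e^{i(\nu_1-kb)\theta}$ contributes at most $e^{C\tau}$. By (A16), both $V_0(\nu_1)$ and $V_\sigma(\nu_1)$ equal

$$
\sqrt{\frac{2\pi}{ikp_b'(\alpha)}}\;w_m(\alpha)\exp\Big\{ik\varphi_b(\alpha)+i\alpha\nu_1+\frac{i(\nu_1-kb)^2}{2kp_b'(\alpha)}\Big\}\big(1+O(\kappa^{-2/3})\big). \tag{A22}
$$

The residue term in (A21) therefore has modulus of order $\kappa^{-2/3}e^{-2\alpha\mu_b\tau}$. It dominates the errors in (A18) and (A21).

Equations (A18) and (A19) now give

$$
k^\sigma_{n,m}-k^0_{n,m}=\frac{i\sigma}{2L}\,\frac{\mathcal N}{\mathcal D}\big(1+O(1/\kappa)\big).
$$

Inserting (A1) and (A20)–(A22), with $w_m^2=\xi^{2m}\xi'$, yields (7) and (8) at $k=k^0_{n,m}$. Replacing $k^0_{n,m}$ by $k_{n,m}$ changes the right-hand side by a factor $1+O(1/n)$. ∎
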